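# Parking function posets of reflection groups: shellability, homology, and the parking space conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger, Josuat-Vergès and Randazzo proved that the parking function poset of the symmetric group is shellable, counted its chains, and computed its homology. We prove that the $k$-divisible parking function poset of every finite Coxeter group is dual CL-shellable. For every irreducible well-generated complex reflection group, we prove that it is homotopy Cohen–Macaulay and determine its homology. To count its chains we prove, for all these groups and all $k$, the intermediate parking space conjecture of Armstrong, Reiner and Rhoades.

## 1. Introduction

### The poset

Let $W\subset GL(V)$ be a finite well-generated complex reflection group of rank $n=\dim V$. Finite Coxeter groups are the real examples. Let $T$ be the set of reflections and $\ell$ the length with respect to $T$. A product is *reduced* if the lengths of its factors add. Write $u\preceq v$ if $u\cdot(u^{-1}v)$ is reduced.

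If $W$ is irreducible, let $h$ be its largest degree. A *Coxeter element* is an element with an $e^{2\pi i/h}$-eigenvector lying on no mirror. For reducible $W$, take a product over the irreducible factors. Fix a Coxeter element $c$ and put $NC=[1,c]$. For $\pi\in NC$, let $W_\pi$ be the pointwise stabilizer of the fixed space $V^\pi$.

For $k\ge1$, let $P_k=P_k(W)$ be the set of tuples
$$(C;\pi_0,\pi_1,\dots,\pi_k),\qquad \pi_0\pi_1\cdots\pi_k=c\ \text{ reduced},\qquad C\in W/W_{\pi_0}.$$
Order it by
$$(C;\pi)\le(C';\pi')\iff C\supseteq C'\ \text{ and }\ \pi_i\preceq\pi_i'\ \text{ for }1\le i\le k.$$
The group $W$ acts on the coset by left multiplication. Let $\hat P_k$ be $P_k$ with a maximum added, and let $\bar P_k$ be $P_k$ with its minimum removed.

For the symmetric group, $P_1$ is Edelman's poset [Ede] and $P_k$ is the $k$-divisible poset of [DJR]. Their chain $c=u_0\succeq u_1\succeq\dots\succeq u_k$ corresponds to $\pi_0=u_k$ and $\pi_i=c^{-1}u_{i-1}u_i^{-1}c$.

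For irreducible $W$, Rhoades [Rh1] (see [Sta] for complex groups) defined a commuting action of $\mathbb Z_{kh}=\langle g\rangle$ on the set $P_k$. With $q=c\pi_kc^{-1}$, it is
$$g\cdot(wW_{\pi_0};\pi_0,\dots,\pi_k)=\big(wq^{-1}W_{q\pi_0q^{-1}};\ q\pi_0q^{-1},\,q,\,\pi_1,\dots,\pi_{k-1}\big).\tag{1}$$

### Previous results

* **Symmetric groups.** The main theorem of [DJR] is that $\hat P_1$ is shellable. The authors point out that their orders are not a recursive atom ordering. For $k>1$ they prove Cohen–Macaulayness and compute the homology. They ask for a shelling when $k>1$, and for other reflection groups.
* **Topology for real groups.** Douvropoulos and Josuat-Vergès [DJ2] proved that $\bar P_1$ is homotopy equivalent to a wedge of $(h-1)^n$ spheres. Stack [Sta] posed the extension to well-generated groups.
* **Parking spaces.** Armstrong, Reiner and Rhoades [ARR, Rh1] conjectured that the $(W\times\mathbb Z_{kh})$-set $P_k$ is the fixed locus of a suitable polynomial map of degree $kh+1$. This is their *intermediate* conjecture. It is known for the infinite real families [ARR, Rh1, Rh2]. Stack [Sta] obtained an equivariant isomorphism with the algebraic parking space, case by case, for all well-generated groups except $G_{34}$, $E_7$ and $E_8$. The $W$-character of $P_k$ is known for all real groups [DJ1].

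### New results

**Theorem A.** *For every finite Coxeter group and every $k\ge1$, the dual of $\hat P_k$ has a recursive atom ordering. Hence $\hat P_k$ is dual CL-shellable, and its order complex is shellable and vertex decomposable.*

This strengthens the main theorem of [DJR] even for the symmetric group with $k=1$. It supplies the shellings they asked for, for all $k$ and all real groups.

**Theorem B.** *Let $W$ be irreducible and well-generated, and let $k\ge1$. Then $\hat P_k$ is homotopy Cohen–Macaulay, and $\bar P_k$ is homotopy equivalent to a wedge of $(kh-1)^n$ spheres of dimension $n-1$. The character of $\tilde H_{n-1}(\bar P_k)$ is*
$$w\mapsto(-1)^{n-\dim V^w}(kh-1)^{\dim V^w}.$$

**Theorem C.** *Let $W$ be irreducible and well-generated, let $k\ge 1$, and put $\omega=e^{2\pi i/kh}$. There is a $W$-equivariant homogeneous polynomial map $\Theta:V\to V$ of degree $kh+1$, with $\Theta^{-1}(0)=\{0\}$, such that:*

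1. *The scheme $V^\Theta=\{v:\Theta(v)=v\}$ consists of $(kh+1)^n$ reduced points.*
2. *There is a $W$-equivariant bijection $P_k\to V^\Theta$ under which $g$ becomes multiplication by $\omega^{-1}$.*
3. *The element $(w,g^d)$ has exactly $(kh+1)^{\dim\ker(w-\omega^d)}$ fixed points in $P_k$.*

Theorem C is the intermediate parking space conjecture, including the cases $G_{34}$, $E_7$ and $E_8$. For real groups, complex conjugation exchanges the conventions $\omega$ and $\omega^{-1}$. Corollary 11 deduces a generalization of the chain formula of [DJR].

Our arguments do not use the classification, although some results we cite for non-real groups do. We do not prove shellability for non-real groups. Nor do we prove the *strong* parking conjecture, which concerns every $\Theta$.

## 2. Preliminaries

Since $T$ is closed under conjugation, the following standard facts hold.

* The map $u\mapsto vu^{-1}$ is an anti-automorphism of $[1,v]$.
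* Left multiplication by $u^{-1}$ identifies $[u,v]$ with $[1,u^{-1}v]$.
* If $\pi_1\cdots\pi_k$ is reduced and $\sigma_i\preceq\pi_i$, then $\sigma_1\cdots\sigma_k$ is reduced and $\sigma_1\cdots\sigma_k\preceq\pi_1\cdots\pi_k$.

Let $\operatorname{Red}(\pi)$ be the set of reduced factorizations of $\pi$ into reflections. A *Hurwitz move* replaces consecutive factors $(s,t)$ by $(t,t^{-1}st)$, or does the reverse. We use the following results [Bes, §7], [Rip].

**(N1)** For $\pi\in NC$ we have $\ell(\pi)=\operatorname{codim}V^\pi$. The group $W_\pi$ is well-generated, $\pi$ is a Coxeter element of it, and $[1,\pi]$ is its noncrossing partition lattice. Hurwitz moves act transitively on $\operatorname{Red}(\pi)$, and the factors of any member of $\operatorname{Red}(\pi)$ generate $W_\pi$.

**Lemma 1.**

(a) *The elements below $(C;\pi)\in P_k$ form a poset isomorphic to $\prod_{i=1}^k[1,\pi_i]$. The poset $P_k$ is pure of rank $n$, with rank function $n-\ell(\pi_0)$.*

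(b) *Multichains $x_1\le\dots\le x_j$ in $P_k$ are in $W$-equivariant bijection with $P_{jk}$.*

(c) *The elements above $(C;\pi_0,\pi_1)\in P_1$ form a copy of $P_1(W_{\pi_0})$. Also $P_1(W'\times W'')=P_1(W')\times P_1(W'')$.*

*Proof.* (a) Given $\sigma_i\preceq\pi_i$ for $i\ge1$, put $\sigma_0=c(\sigma_1\cdots\sigma_k)^{-1}$. Then $\sigma_0\succeq\pi_0$, so exactly one coset of $W_{\sigma_0}$ contains $C$. For purity, note that $(C;\pi)\le(\{w\};1,\pi_0\pi_1,\pi_2,\dots,\pi_k)$ for any $w\in C$.

(b) By (a), a multichain with top element $(C;\pi)$ amounts to a reduced factorization of each of $\pi_1,\dots,\pi_k$ into $j$ factors.

(c) Translate $C$ to $W_{\pi_0}$ and apply (N1). The second assertion is immediate. ∎

## 3. Proof of Theorem A

In this section $W$ is a real reflection group acting on its real representation, and $H_t$ is the mirror of $t$. We use two further known facts; see [BrW], especially §5, and [Rea, §6].

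**(N2)** For $\pi\in NC$, the atoms of $[1,\pi]$ are exactly the reflections of $W_\pi$.

**(N3)** There is a chamber $D_0$ with the following property. For $\pi\in NC$, call a reflection *simple in $W_\pi$* if its mirror is a wall of the $W_\pi$-chamber containing $D_0$. Then $\pi$ is the product of the simple reflections of $W_\pi$, each taken once, in some order.

Fix such a chamber $D_0$, and let $|w|$ be the corresponding Coxeter length.

We recall the definition from [BW1]. Order the atoms of a bounded graded poset. For an atom $a$, call an element of $(a,\hat1]$ *old* if it lies above an earlier atom. The order is a *recursive atom ordering* if the poset has length $1$, or if for every atom $a$:

* (i) $[a,\hat1]$ has a recursive atom ordering in which its old atoms come first;
* (ii) every old element lies weakly above an old atom of $[a,\hat1]$.

The existence of such an ordering is equivalent to CL-shellability [BW1]. It implies vertex decomposability [BW2, §11].

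**Lemma 2.** *Let $G'\subseteq G$ be parabolic subgroups of $W$. Give $G$ the Bruhat order defined by its chamber containing $D_0$. If $w\in G$ and no mirror of $G'$ separates $D_0$ from $w^{-1}D_0$, then $w$ is below every other element of $wG'$.*

*Proof.* The group $G'$ is simply transitive on its chambers, so $w$ is the only element of $wG'$ with the stated property. Any other element $w'$ therefore satisfies $w'r<w'$ for some reflection $r\in G'$. Iterating, we descend to $w$. ∎

Call a nonempty set $K$ of chambers *connected* if any two of its members are joined by a gallery within $K$. Let $T(K)$ be the set of reflections whose mirrors separate two members of $K$.

For connected $K$, these are the mirrors crossed by galleries within $K$. So if $K$ is connected and $H_t$ is a wall of some $D\in K$, then $K\cup\{tD\}$ and $K\cup tK$ are connected, and
$$T(K\cup\{tD\})=T(K)\cup\{t\},\qquad T(K\cup tK)=T(K)\cup tT(K)t\cup\{t\}.\tag{2}$$

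The doubling operation $K\mapsto K\cup tK$ drives the following induction.

**Proposition 3.** *Let $1\ne\pi\in NC$, and let $K$ be a connected set of chambers containing $D_0$. Then $[1,\pi]$ has a recursive atom ordering in which $T(K)\cap W_\pi$ comes first.*

*Proof.* We use induction on $\ell(\pi)$. The case $\ell(\pi)=1$ is trivial.

List all chambers, starting with $D_0$, so that $K$ is an initial segment and every later chamber is adjacent to an earlier one. By (2), each new chamber adds at most one reflection to $T(\cdot)$. Order $T$ by first appearance and restrict this order to $W_\pi$. Then $T(K)\cap W_\pi$ comes first.

Fix $t\in T\cap W_\pi$. Let $K'$ be the set of chambers listed before $t$ appears, and put $A=T(K')$. Then:

* $K'$ is connected and contains $D_0$;
* $A$ is the set of predecessors of $t$ in $T$, so $t\notin A$;
* $H_t$ is a wall of some $D\in K'$.

By (N2), an element $u\in(t,\pi]$ is old if and only if $W_u\cap A\neq\emptyset$. Put $K''=K'\cup tK'$, which is connected and contains $D_0$. The atoms of $[t,\pi]$ are the elements $tr$ with $r\in T\cap W_{t\pi}$. We claim that
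$$tr\text{ is old}\iff r\in T(K'').\tag{3}$$

Since $r\ne t$, the right side means that $r\in A$ or $trt\in A$. Both reflections lie in $W_{tr}$, so the right side implies the left.

Conversely, suppose that $A$ meets the dihedral group $W_{tr}$, of order $2m$. By (N3), $tr$ is a rotation through $\pm2\pi/m$. Thus $H_r$ and $H_{trt}$ are the mirrors of $W_{tr}$ adjacent to $H_t$; they coincide if $m=2$. The $W_{tr}$-chamber containing $D$ is bounded by $H_t$ and one of these mirrors. Since $A$ meets $W_{tr}$, some gallery in $K'$ leaves that chamber. It cannot cross $H_t$, so it crosses $H_r$ or $H_{trt}$. This proves (3).

Condition (i) now follows from (3), the isomorphism $[t,\pi]\cong[1,t\pi]$, and the induction hypothesis for $t\pi$ and $K''$.

For (ii), let $u\in(t,\pi]$ be old. There are two cases.

*Case 1: $t$ is simple in $W_u$.* Since $A$ meets $W_u$, some gallery in $K'$ leaves the $W_u$-chamber containing $D_0$. So $A$ contains a simple reflection $s\ne t$ of $W_u$. By (N3), one of $st$ and $ts$ is $\preceq u$. This element is an old atom of $[t,\pi]$.

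*Case 2: $t$ is not simple in $W_u$.* Suppose that no mirror of $W_{tu}$ separates $D_0$ from $tD_0$. Since $u\in tW_{tu}$, Lemma 2 puts $t$ below $u$ in the Bruhat order of $W_u$. By (N3) and the subword property, $t$ is a product of $j$ distinct simple reflections of $W_u$. Such a product has a fixed space of codimension $j$. So $j=1$, a contradiction.

Hence the mirror of some reflection $r\in W_{tu}$ separates $D_0$ from $tD_0$. Both chambers belong to $K''$, so $r\in T(K'')$. By (3), $tr$ is an old atom, and $tr\preceq u$. ∎

*Proof of Theorem A.* The atoms of the dual of $\hat P_k$ are the elements $m=(\{w\};1,\pi_1,\dots,\pi_k)$. Order them by increasing *weight*
$$|w|+\sum_{i\ge2}\ell(\pi_i),$$
breaking ties arbitrarily. Attaching the maximal intervals one at a time follows the strategy of [DJ2]. The second term of the weight is modelled on the Armstrong–Thomas shelling [Arm, §3.7].

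Fix $m$. By Lemma 1, the dual of the interval below $m$ is isomorphic to $Q=\prod_{i=1}^k[1,\pi_i]$. The tuple $r=(r_1,\dots,r_k)\in Q$ corresponds to
$$x(r)=(wW_{\sigma_0};\sigma_0,\dots,\sigma_k),\qquad \sigma_i=r_i^{-1}\pi_i\quad(i\ge1).$$
Let $B$ be the following set of atoms of $Q$: all atoms in the factors $i\ge2$, together with the atoms $t$ in the first factor such that $|wt|<|w|$. We claim that $x(r)$ is old if and only if $r$ lies above a member of $B$.

If $r_i\ne1$ for some $i\ge2$, then $x(r)$ lies below $(\{w\};1,\sigma_0\sigma_1,\sigma_2,\dots,\sigma_k)$, which has smaller weight than $m$.

Otherwise $\sigma_0=r_1$. If some reflection $t\preceq r_1$ satisfies $|wt|<|w|$, then $x(r)$ lies below $(\{wt\};1,\pi_1,\dots,\pi_k)$, which again has smaller weight.

If there is no such $t$, then by (N2) and Lemma 2, $w$ is the unique shortest element of $wW_{r_1}$. A maximal element $(\{w'\};1,\pi')$ above $x(r)$ has $w'\in wW_{r_1}$ and $\pi_i'\succeq\pi_i$ for $i\ge2$. So it either equals $m$ or has larger weight. This proves the claim, and with it condition (ii).

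For (i), view $Q$ as the noncrossing partition lattice of the external product $W_{\pi_1}\times\dots\times W_{\pi_k}$. The product of the chambers containing $D_0$ satisfies (N3) for this group.

Take a minimal gallery from $D_0$ to $w^{-1}D_0$, and let $K_1$ be the set of $W_{\pi_1}$-chambers that it visits. For $i\ge2$, let $K_i$ be the set of all $W_{\pi_i}$-chambers. Then $K=\prod_i K_i$ is connected, contains the base chamber, and satisfies $T(K)=B$. Proposition 3 gives (i). ∎

## 4. A geometric model

From now on $W$ is irreducible and well-generated, and $V$ is complex. We lift Bessis's description of $V/W$ to $V$. Related models for chains in $NC$ appear in [Bes], [Rip] and [DM].

### Bessis's theorem

Suitable basic invariants identify $V/W$ with $\mathbb C^{n-1}\times\mathbb C$. Write $(y,\tau)$ for the coordinates, where $\tau$ has degree $h$. The image of the mirrors is defined by the discriminant
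$$\Delta(y,\tau)=\tau^n+\alpha_2(y)\tau^{n-2}+\dots+\alpha_n(y),\qquad \deg\alpha_i=ih.$$
Let $LL(y)$ be the multiset of roots of $\Delta(y,\cdot)$. We use the following results of [Bes, §§5–7]. See also [Dou], which repairs the proof of finiteness.

**(B1)** The map $LL$ is a finite morphism onto the space of $n$-point multisets with sum zero. It is an unramified covering over the multisets of $n$ distinct points.

**(B2)** Attach to each root the closed vertical half-line going down from it. The set $U$ of points $(y,\tau)$ with $\tau$ on none of these half-lines is contractible. It has a lift $\tilde U\subset V$ with the following property.

Suppose that the $n$ roots have distinct real parts, and number them from left to right. Define $t_i\in W$ by requiring that a path crossing the $i$th half-line from left to right lifts to a path from $\tilde U$ to $t_i\tilde U$. Then $y\mapsto(t_1,\dots,t_n)$ is a bijection from the corresponding fibre of $LL$ onto $\operatorname{Red}(c)$.

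Let $S=\operatorname{Sym}^n\mathbb C\cong\mathbb C^n$. Let $S^\circ\subset S$ consist of the configurations of $n$ distinct nonzero points. For $v\in V$ with image $(y,\tau)$, define
$$F(v)=\text{the multiset of roots }z\text{ of }\Delta(y,\tau+z).$$
The polynomial map $F:V\to S$ is $W$-invariant and satisfies $F(\lambda v)=\lambda^hF(v)$. By (B1) it is finite, hence proper and open. It is an unramified covering from $V^\circ=F^{-1}(S^\circ)$ to $S^\circ$. By finiteness and homogeneity, only $v=0$ maps to $\{0,\dots,0\}$.

Suppose the points of $F(v)$ have distinct real parts and avoid $i\mathbb R_{\ge0}$. Then $v\in w\tilde U$ for a unique $w$. We call $(w;t_1,\dots,t_n)$ the *label* of $v$. Along a generic path in $V^\circ$, it changes only in the following two ways.

**(R1)** When two points exchange their horizontal order, $w$ is unchanged and the upper point keeps its reflection. The reflection of the lower point is conjugated so that the product remains $c$. This is a Hurwitz move.

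**(R2)** When a point with reflection $t$ crosses $i\mathbb R_{>0}$ from left to right, $w$ becomes $wt^{-1}$. In the opposite direction, $w$ becomes $wt$. The reflections are unchanged.

Both rules follow from the definition in (B2). For (R1), compute the reflection of the upper point by a short crossing just beneath it. This crossing deforms continuously through the exchange. For (R2), the coordinate $\tau$ crosses the corresponding half-line in the opposite direction.

### Degenerate fibres

We need a standard extension principle for branched coverings.

**Lemma 4.** *Let $A^\circ$ be dense in a metric space $A$. Assume that every point of $A$ has arbitrarily small neighbourhoods $N$ with $N\cap A^\circ$ connected. If $\varphi:A^\circ\to V$ is continuous and $F\varphi$ extends continuously to $A$, then so does $\varphi$.*

*Proof.* Let $X$ be the value of the extension of $F\varphi$ at $a\in A$. Choose arbitrarily small disjoint balls around the points of $F^{-1}(X)$. By properness, $\varphi(N\cap A^\circ)$ lies in their union when $N$ is a small enough neighbourhood of $a$. By connectedness it lies in one ball. So $\varphi$ has a limit at every point of $A$, and these limits define a continuous extension. ∎

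Let $\Gamma=\{0\le z_1\le\dots\le z_n\}\subset S$, and let $\Gamma^\circ=\Gamma\cap S^\circ$. Over the convex set $\Gamma^\circ$ the covering $F$ is trivial. Its sheets are indexed by the labels $(w,\mathbf t)\in W\times\operatorname{Red}(c)$. By Lemma 4 they extend to continuous sections $\varphi_{w,\mathbf t}:\Gamma\to V$.

Let $X\in\Gamma$ have multiplicities $m_0,\dots,m_r\ge0$ at points $0=a_0<a_1<\dots<a_r$, where $\sum m_i=n$. Cut $\mathbf t$ into consecutive blocks of sizes $m_0,\dots,m_r$, with products $\pi_0,\dots,\pi_r$. Call $(wW_{\pi_0};\pi_0,\dots,\pi_r)$ the *block label* of $(w,\mathbf t)$ at $X$.

**Lemma 5.** *Every point of $F^{-1}(X)$ has the form $\varphi_{w,\mathbf t}(X)$. Two sections agree at $X$ if and only if their block labels agree.*

*Proof.* Take small disjoint round discs $B_i$ centred at the $a_i$, and put $N=\prod_i\operatorname{Sym}^{m_i}B_i$. Since $F$ is proper and open, each component of $F^{-1}(N)$ maps onto $N$. For small discs, each component contains exactly one point of $F^{-1}(X)$. It remains connected when intersected with $V^\circ$, since this removes a proper analytic subset.

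Choose $X'\in N\cap\Gamma^\circ$. The points of $F^{-1}(X)$ thus correspond to the orbits of the fundamental group of $N\cap S^\circ$ on $F^{-1}(X')=W\times\operatorname{Red}(c)$. Since $N\cap\Gamma$ is convex, the orbit of $(w,\mathbf t)$ corresponds to $\varphi_{w,\mathbf t}(X)$.

The fundamental group is generated by the half-twists of neighbouring points in the same disc and, if $m_0>0$, the loop of the first point around $0$. By (R1) and (R2), these act by Hurwitz moves within blocks and by $w\mapsto wt_1^{\pm1}$. They preserve the block label.

Conversely, by (N1), Hurwitz moves connect any two reduced factorizations of each $\pi_i$. For $j\le m_0$, we can move $t_j$ unchanged to the first position, apply the loop around $0$, and undo the Hurwitz moves. This replaces $w$ by $wt_j^{\pm1}$ and leaves $\mathbf t$ unchanged. These $t_j$ generate $W_{\pi_0}$. So any two labels with the same block label lie in one orbit. ∎

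**Corollary 6.** *The order complex of $\bar P_1$ is homeomorphic to $\Lambda=F^{-1}(\{X\in\Gamma:z_n=1\})$.*

*Proof.* The facets are indexed by the pairs $(w,\mathbf t)$. The facet $(w,\mathbf t)$ has vertices
$$x_j=(wW_{t_1\cdots t_j};\,t_1\cdots t_j,\,t_{j+1}\cdots t_n),\qquad 0\le j<n.$$
Send its point $\sum_j b_jx_j$ to $\varphi_{w,\mathbf t}(b_0,\ b_0+b_1,\ \dots,\ 1)$. At this configuration, the block label determines and is determined by the set of vertices $x_j$ with $b_j>0$. By Lemma 5 we obtain a well-defined continuous bijection between compact Hausdorff spaces. ∎

## 5. Connectivity

The idea is to exhibit $\Lambda$ as a retract of the complement of a set of real codimension $n$ in $V$.

**Proposition 7.** *The order complex of $\bar P_1$ is $(n-2)$-connected.*

*Proof.* Let $Z_+=F^{-1}(\Gamma)$ and $Z_-=F^{-1}(-\Gamma)$. Then $Z_+\cap Z_-=\{0\}$. By homogeneity, $Z_+\setminus\{0\}\cong\Lambda\times(0,\infty)$.

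Since $F$ is finite, $Z_-$ is a closed semialgebraic set of real dimension $n$ in $V\cong\mathbb R^{2n}$. By general position, a disc of dimension at most $n-1$ can be moved off $Z_-$ by an arbitrarily small perturbation. Hence $V\setminus Z_-$ is $(n-2)$-connected. It suffices to retract it onto $Z_+\setminus\{0\}$.

For $0\le s\le1$, define $\kappa_s:\mathbb C\to\mathbb C$ by
$$\kappa_s\big((a+ib)^2\big)=\big(a+i(1-s)b\big)^2\qquad(a,b\in\mathbb R).$$
This is a well-defined homotopy starting at the identity, and it fixes $[0,\infty)$ pointwise. For $s<1$, the map $\kappa_s$ is a homeomorphism. Moreover,
$$\kappa_1(\mathbb C)=[0,\infty),\qquad \kappa_1^{-1}(0)=(-\infty,0].$$

The induced homotopy of $S$ preserves $S^\circ$ for $s<1$. It therefore lifts to a map $V^\circ\times[0,1)\to V^\circ$ starting at the identity. By Lemma 4 the lift extends to $R:V\times[0,1]\to V$, with $R_0=\mathrm{id}$ and $FR_s=\kappa_sF$.

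If $v\in Z_+$, the path $R_s(v)$ stays in one finite fibre of $F$, so it is constant. If $v\notin Z_-$, then $\kappa_1F(v)$ lies in $\Gamma$ and contains a nonzero point. So $R_1$ is the required retraction. ∎

## 6. Proof of Theorem C

We construct $\Theta$ by lifting the vector field $z^{k+1}\partial_z$ through $F$.

Let $O\subseteq\mathbb C$ be open. Let $p$ be holomorphic on $O$, with $p(0)=0$ if $0\in O$. Moving every point of a configuration according to $\dot z=p(z)$ defines a holomorphic vector field $\xi_p$ on $\operatorname{Sym}^nO$. In power-sum coordinates,
$$\xi_p\Big(\sum_i z_i^j\Big)=j\sum_i z_i^{j-1}p(z_i).$$

**Lemma 8.** *There is a unique holomorphic vector field $\theta_p$ on $F^{-1}(\operatorname{Sym}^nO)$ with $dF(\theta_p)=\xi_p\circ F$. It is $W$-equivariant and linear in $p$. It vanishes at $v$ if and only if $p$ vanishes at every point of $F(v)$.*

*Proof.* On $V^\circ$ the map $F$ is locally biholomorphic, so the lift exists there and is unique. The flow of $\xi_p$ preserves collisions and fixes points at the origin. Hence $\xi_p$ is tangent to the hypersurface $S\setminus S^\circ$.

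Since $F$ is finite, at every point of $V\setminus V^\circ$ outside an analytic set of codimension at least $2$ in $V$, there are local coordinates in which
$$S\setminus S^\circ=\{s_1=0\},\qquad F(u)=(u_1^e,u_2,\dots,u_n).$$
By tangency, $\xi_p=s_1f_1\partial_{s_1}+\sum_{j>1}f_j\partial_{s_j}$ with the $f_j$ holomorphic. Its lift is
$$\tfrac1e\,u_1(f_1\circ F)\,\partial_{u_1}+\sum_{j>1}(f_j\circ F)\,\partial_{u_j},$$
which is holomorphic. By Hartogs' theorem the lift extends across the remaining set of codimension at least $2$. Equivariance and linearity follow from uniqueness.

The flow of $\theta_p$ covers the flow of $\xi_p$. Since the fibres of $F$ are finite, $v$ is stationary if and only if $F(v)$ is. This happens exactly when all points of $F(v)$ are zeros of $p$. ∎

Uniqueness and the identity $F(\lambda v)=\lambda^hF(v)$ give
$$\theta_z(v)=v/h,\qquad \theta_{z^{j+1}}(\lambda v)=\lambda^{jh+1}\theta_{z^{j+1}}(v).$$
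So the entire map $\theta_{z^{j+1}}$ is a homogeneous polynomial of degree $jh+1$. Define
$$\Theta=h\,\theta_{z^{k+1}}.$$
By Lemma 8, $\Theta$ is $W$-equivariant and $\Theta^{-1}(0)=\{0\}$. Also
$$\Theta-\mathrm{id}=h\,\theta_{z^{k+1}-z}.\tag{4}$$

**Lemma 9.** *Let $p$ be a monic polynomial of degree $k+1$ with simple roots, one of which is $0$. Then $\theta_p$ has exactly $(kh+1)^n$ zeros, and its derivative at each zero is invertible.*

*Proof.* Let $v$ be a zero. For each root $a$ of $p$, let $m_a\ge0$ be the multiplicity of $a$ in $F(v)$, so that $\sum_a m_a=n$. Choose small disjoint round discs $B_a$ centred at the roots, and put $N=\prod_a\operatorname{Sym}^{m_a}B_a$. Let $M$ be the component of $F^{-1}(N)$ containing $v$. As in Lemma 5, $v$ is the only point of $M$ over $F(v)$.

Let $p_a$ equal $p/p'(a)$ on $B_a$ and $0$ on the other discs. The fields $\xi_{p_a}$ commute, so their lifts $\theta_{p_a}$ commute on $M$. These lifts vanish at $v$. Their derivatives $L_a\in\operatorname{End}(V)$ at $v$ therefore commute, and
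$$d\theta_p(v)=\sum_ap'(a)L_a.$$

*Step 1: $L=\sum_aL_a$ is invertible.* Near $a$ we have $p_a(z)=(z-a)+O((z-a)^2)$. For small discs, the flow of $-p_a\partial_z$ thus preserves $B_a$ and contracts it uniformly to $a$. The map $F:M\to N$ is proper. So the flow of $-\sum_a\theta_{p_a}$ exists on $M$ for all positive time and converges uniformly to $v$. By Cauchy's estimates its derivative at $v$, namely $e^{-sL}$, tends to $0$ as $s\to\infty$. Hence $L$ is invertible.

*Step 2: the $L_a$ split $V$.* Put $E_a=\bigcap_{b\ne a}\ker L_b$. Consider the subset of $M$ on which, for every $b\ne a$, all configuration points in $B_b$ equal $b$. It is defined by $n-m_a$ holomorphic equations, so it has dimension at least $m_a$ at $v$. By Lemma 8, every $\theta_{p_b}$ with $b\ne a$ vanishes on it. So its Zariski tangent space at $v$ lies in $E_a$, and $\dim E_a\ge m_a$.

The operator $L_a$ preserves $E_a$ and agrees there with $L$, so it is invertible on $E_a$. It kills $E_b$ for $b\neq a$. Thus the $E_a$ are linearly independent, and by dimension $V=\bigoplus_aE_a$. On $E_a$, the derivative $d\theta_p(v)$ acts as $p'(a)L$. Hence it is invertible.

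Finally, the top homogeneous part of $\theta_p$ is $\Theta/h$, which vanishes only at $0$. So the system $\theta_p=0$ has no solutions at infinity, and Bézout's theorem gives $(kh+1)^n$ zeros. ∎

Together with (4), this proves **Theorem C(1)**.

Let $\mathcal C$ be the space of $k$-element subsets of $\mathbb C^*$. For $\mathbf a\in\mathcal C$, let $\mathcal Z(\mathbf a)$ be the zero set of $\theta_p$, where $p=z\prod_{a\in\mathbf a}(z-a)$. By Lemma 8,
$$\mathcal Z(\mathbf a)=\{v: F(v)\text{ is supported on }\mathbf a\cup\{0\}\}.$$
By Lemma 9 and the implicit function theorem, these sets are the fibres of a covering of $\mathcal C$. Transport along paths commutes with $W$.

Two fibres are of interest. Lemma 5 identifies $\mathcal Z(\{1,\dots,k\})$ with $P_k$ as a $W$-set. Equation (4) gives $\mathcal Z(\mu_k)=V^\Theta$, where $\mu_k$ is the set of $k$th roots of unity.

Let $\beta$ be the loop in $\mathcal C$ based at $\{1,\dots,k\}$ given by
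$$z_j(s)=j+s\quad(1\le j<k),\qquad z_k(s)=k^{1-s}e^{-2\pi is},\qquad 0\le s\le 1.$$

**Lemma 10.** *The monodromy of $\beta$ on $P_k$ is the map $g$ in (1).*

*Proof.* Take $(wW_{\pi_0};\pi_0,\dots,\pi_k)\in P_k$, and represent it by a label $(w,\mathbf t)$. Put $z_0(s)=0$ and $m_j=\ell(\pi_j)$. Replace each point $z_j(s)$ by the cluster
$$z_j(s)+\varepsilon,\ \dots,\ z_j(s)+m_j\varepsilon.$$
For small $\varepsilon>0$ this gives a family of paths in $S^\circ$. Lift the family starting on the sheet $\varphi_{w,\mathbf t}$. By Lemma 4 the lift extends continuously to $\varepsilon=0$. So we may compute the monodromy by applying (R1) and (R2) to the clusters.

Up to homotopy, the motion has two stages.

First, the last cluster passes below all the others and below the origin, from right to left. The other clusters keep their reflections, and $w$ is unchanged. The total product remains $c$, so the product of the moving cluster becomes
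$$c(\pi_0\cdots\pi_{k-1})^{-1}=c\pi_kc^{-1}=q.$$

Second, this cluster passes from left to right above the origin and cluster $0$, and lands just after cluster $0$. It keeps its reflections. By (R1), $\pi_0$ becomes $q\pi_0q^{-1}$. The rightmost point of the moving cluster crosses $i\mathbb R_{>0}$ first, so by (R2), $w$ becomes $wq^{-1}$. The resulting block label is (1). ∎

*Proof of Theorem C(2).* Consider the rotation loop
$$z_j'(s)=e^{-2\pi i(j-1+s)/k}\qquad(1\le j\le k),$$
based at $\mu_k$. Its lift starting at $v$ is $s\mapsto e^{-2\pi is/kh}v$. So its monodromy is multiplication by $\omega^{-1}$.

This loop is freely homotopic to $\beta$. To see this, interpolate linearly between the evident logarithms of $z_j$ and $z_j'$. Both families of logarithms satisfy
$$\log z_j(1)=\log z_{j+1}(0)\quad(j<k),\qquad \log z_k(1)=\log z_1(0)-2\pi i,$$
so every interpolated path is closed. The arguments satisfy
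$$\arg z_1\ge\dots\ge\arg z_k\ge\arg z_1-2\pi$$
for $\beta$, and they satisfy these inequalities strictly for the rotation loop. So the interpolated points remain distinct.

Freely homotopic loops have monodromies that are conjugate by transport along a path. By Lemma 10, this transport is the required bijection $P_k\to V^\Theta$. ∎

*Proof of Theorem C(3).* By (2), the fixed points of $(w,g^d)$ correspond to the points of $V^\Theta$ in $E=\ker(w-\omega^d)$. The map $\Theta$ commutes with $w$ and with the scalar $\omega$, so it preserves $E$. Its restriction to $E$ vanishes only at $0$. The derivative of $\Theta-\mathrm{id}$ at a zero in $E$ remains injective on $E$. Bézout's theorem in $E$ now gives $(kh+1)^{\dim E}$ points. ∎

For an intersection $X$ of mirrors, let $\chi_X$ be the characteristic polynomial of the reflection arrangement restricted to $X$.

**Corollary 11.** *The number of multichains $x_1\le\dots\le x_k$ in $P_1$ with $x_k$ of rank $r$ is*
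$$\sum_{\dim X=r}\chi_X(kh+1).$$

*Proof.* By Lemma 1(b), we are counting the elements of rank $r$ in $P_k$. The rank of an element is the dimension of the fixed space of its stabilizer. By Theorem C(2), we therefore count the points of $V^\Theta$ whose smallest containing flat has dimension $r$.

Each flat $X$ is the fixed space of a subgroup of $W$, so it is preserved by $\Theta$. As in the preceding proof, it contains $(kh+1)^{\dim X}$ points of $V^\Theta$. By Möbius inversion, exactly $\chi_X(kh+1)$ of them lie in no smaller flat. ∎

For $W=\mathfrak S_N$ we have $h=N$. There are $S_2(N,r+1)$ flats of dimension $r$, where $S_2$ denotes the Stirling numbers of the second kind. Each has $\chi_X(t)=(t-1)\cdots(t-r)$. This recovers the formula $r!\binom{kN}{r}S_2(N,r+1)$ of [DJR].

## 7. Proof of Theorem B

A bounded graded poset is *homotopy Cohen–Macaulay* if every open interval, of dimension $d$ say, is $(d-1)$-connected. A pure poset has this property if it does so after bounds are adjoined. We use two known results.

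* For well-generated $W$ and $u\in NC$, the lattice $[1,u]$ is shellable. So is the componentwise ordered poset
$$NC_{(k)}(u)=\{(\sigma_1,\dots,\sigma_k):\ \sigma_1\cdots\sigma_k\text{ is reduced and }\preceq u\}.$$
See [ABW] and [Arm, Theorem 3.7.2] for real groups, and [Müh] in general. Pure shellable posets are homotopy Cohen–Macaulay.
* Let $f:P\to Q$ be a rank-preserving map of pure posets of the same rank. Suppose $Q$ is homotopy Cohen–Macaulay, and each $f^{-1}(Q_{\le x})$ is homotopy Cohen–Macaulay of the same rank as $x$. Then $P$ is homotopy Cohen–Macaulay [Qui, Corollary 9.7].

**The case $k=1$.** An interval of $\hat P_1$ not ending at $\hat1$ is an interval of $NC$, by Lemma 1(a). So it has the required connectivity.

An interval $(x,\hat1)$ is isomorphic to $\bar P_1(W_{\pi_0})$, by Lemma 1(c). Its order complex is homeomorphic to the join of the complexes $\bar P_1(W')$, over the irreducible factors $W'$ of $W_{\pi_0}$ [Qui, Proposition 1.9]. This join has dimension $\ell(\pi_0)-1$, and it is $(\ell(\pi_0)-2)$-connected by Proposition 7. Thus $\hat P_1$ is homotopy Cohen–Macaulay.

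**General $k$.** Following [DJR], consider the rank-preserving poset map
$$P_k\to P_1,\qquad (C;\pi_0,\dots,\pi_k)\mapsto(C;\pi_0,\pi_1\cdots\pi_k).$$
The preimage of the ideal below $(C;\pi_0,u)$ is isomorphic to $NC_{(k)}(u)$, because the cosets are determined by $C$. By the two cited results, $\hat P_k$ is homotopy Cohen–Macaulay. In particular, $\bar P_k$ is homotopy equivalent to a wedge of $(n-1)$-spheres.

**The character.** We use the zeta-polynomial argument of [DJR]. Fix $w\in W$ and put $d=\dim V^w$. Let $c_i$ be the number of $i$-element chains of $\bar P_k$ fixed by $w$, with $c_0=1$.

Count the $w$-fixed multichains with $j$ terms in $P_k$ in two ways. Lemma 1(b) and Theorem C(3) give
$$\sum_{i=0}^n\binom ji c_i=(jkh+1)^d\qquad(j\ge1).$$
This is a polynomial identity in $j$, so we may set $j=-1$. The Hopf trace formula then gives
$$(-1)^n\operatorname{tr}\big(w\mid\tilde H_{n-1}(\bar P_k)\big)=\sum_i(-1)^ic_i=(1-kh)^d.$$
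This is the stated character. Taking $w=1$ shows that there are $(kh-1)^n$ spheres. ∎

## References

* **[Arm]** D. Armstrong, *Generalized noncrossing partitions and combinatorics of Coxeter groups*, Mem. Amer. Math. Soc. 202 (2009), no. 949.
* **[ARR]** D. Armstrong, V. Reiner, B. Rhoades, *Parking spaces*, Adv. Math. 269 (2015).
* **[ABW]** C. A. Athanasiadis, T. Brady, C. Watt, *Shellability of noncrossing partition lattices*, Proc. Amer. Math. Soc. 135 (2007).
* **[Bes]** D. Bessis, *Finite complex reflection arrangements are $K(\pi,1)$*, Ann. of Math. 181 (2015).
* **[BW1]** A. Björner, M. Wachs, *On lexicographically shellable posets*, Trans. Amer. Math. Soc. 277 (1983).
* **[BW2]** A. Björner, M. Wachs, *Shellable nonpure complexes and posets II*, Trans. Amer. Math. Soc. 349 (1997).
* **[BrW]** T. Brady, C. Watt, *Non-crossing partition lattices in finite real reflection groups*, Trans. Amer. Math. Soc. 360 (2008).
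* **[DJR]** B. Delcroix-Oger, M. Josuat-Vergès, L. Randazzo, *Some properties of the parking function poset*, arXiv:2103.14468.
* **[DM]** M. Dougherty, J. McCammond, *Geometric combinatorics of polynomials II: polynomials and cell structures*.
* **[Dou]** T. Douvropoulos, *Lyashko–Looijenga morphisms and primitive factorizations of Coxeter elements*, arXiv:1808.10395.
* **[DJ1]** T. Douvropoulos, M. Josuat-Vergès, *The generalized cluster complex: refined enumeration of faces and related parking spaces*, arXiv:2209.12540.
* **[DJ2]** T. Douvropoulos, M. Josuat-Vergès, *Cluster parking functions*, arXiv:2402.03052.
* **[Ede]** P. Edelman, *Chain enumeration and non-crossing partitions*, Discrete Math. 31 (1980).
* **[Müh]** H. Mühle, *EL-shellability and noncrossing partitions associated with well-generated complex reflection groups*, European J. Combin. 43 (2015).
* **[Qui]** D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978).
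* **[Rea]** N. Reading, *Clusters, Coxeter-sortable elements and noncrossing partitions*, Trans. Amer. Math. Soc. 359 (2007).
* **[Rh1]** B. Rhoades, *Parking structures: Fuss analogs*, J. Algebraic Combin. 40 (2014).
* **[Rh2]** B. Rhoades, *Evidence for parking conjectures*, arXiv:1504.06869.
* **[Rip]** V. Ripoll, *Orbites d'Hurwitz des factorisations primitives d'un élément de Coxeter*, J. Algebra 323 (2010).
* **[Sta]** J. Stack, *Parking spaces for complex reflection groups*, arXiv:2502.01970.
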